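# Endpoint regularity for elliptic equations with measure data on arbitrary open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Lee and Ok proved Sobolev–Lorentz and Besov regularity of every order below 2 for $-\Delta u+b\cdot\nabla u+cu=\mu$ on $C^1$ domains, with $b\in L^{n,1}$. We prove the stronger endpoint estimate $u\in B^2_{1,\infty}$ on every bounded open set, with variable leading coefficients and Kato-type drifts. The drift needs a bounded Riesz potential. This condition suffices for the Laplacian in the plane, whereas in higher dimensions its size must also be restricted. For the adjoint problem with data $\operatorname{div}F$, $F\in L^1$, we characterize the regular domains on which the endpoint estimate $v\in B^1_{1,\infty}$ holds.

## 1. Introduction

### 1.1 Known results

Let $n\ge2$, $n'=n/(n-1)$ and $p_\alpha=n/(n-1+\alpha)$. Write $L^{p,\infty}_s=(I-\Delta)^{-s/2}L^{p,\infty}$, and let $B^s_{p,r}$ denote the Besov spaces. For $b\in L^{n,1}$, $c\ge0$, zero boundary data and every $0\le\alpha<1$, Kim, Lee and Ok [KLO, Theorems 1.2 and 1.6] proved the following.

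* If $\Omega$ is a bounded $C^1$ domain, $c\in L^{n/2,1}\cap L^s$ with $s>1$, and $\mu$ is a finite measure, then the solution of $-\Delta u+b\cdot\nabla u+cu=\mu$ lies in $L^{p_\alpha,\infty}_{1+\alpha}\cap B^{1+\alpha}_{p_\alpha,\infty}$.
* If $\Omega$ is $C^{1,1}$, $c\in L^{n,1}$ and $F\in L^1$, then the solution of $-\Delta v-\operatorname{div}(bv)+cv=\operatorname{div}F$ lies in $L^{p_\alpha,\infty}_{\alpha}\cap B^{\alpha}_{p_\alpha,\infty}$.

They also treat nonzero boundary data (see Section 7). To my knowledge these are the best global differentiability results for the two problems. The weak-type estimates with $\alpha=0$ are in [KO], for VMO leading coefficients.

For the Laplacian on Lipschitz domains, fractional and weak-type estimates are in [JK, M, MM]. Jerison and Kenig [JK] also show that $u\in W^{2,1}$ can fail on a $C^1$ domain with smooth data. On rougher sets there are pointwise and first-order estimates [Sa, Mo, BMP]. Green function bounds for Kato-class drifts on Lipschitz domains are in [CZ, KS]. Interior differentiability below the endpoint is known even for nonlinear equations [Mi, AKM].

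### 1.2 Setting

Let $\Omega\subset\mathbb R^n$ be any bounded open set, let $d(x)=\operatorname{dist}(x,\partial\Omega)$, and fix a ball $\mathbb B$ with $\overline\Omega\subset\frac12\mathbb B$. **Functions on $\Omega$ are extended by zero, and Besov norms are taken on $\mathbb R^n$.** The space of finite signed measures is $\mathcal M$, with total variation norm $\|\cdot\|$.

Let $A$ be a real, uniformly elliptic, possibly nonsymmetric matrix on $\mathbb R^n$ such that
$$A-I\in B^1_{q,\infty}(\mathbb R^n)\quad\text{for some }n<q<\infty .$$
Then $A\in C^\gamma$ with $\gamma=1-n/q$. After a cutoff, this covers all Lipschitz, Zygmund-class or $W^{1,q}$ coefficients defined near $\overline\Omega$. Put
$$L_0=-\operatorname{div}(A\nabla),\qquad L_0^*=-\operatorname{div}(A^T\nabla),\qquad L=L_0+b\cdot\nabla+c .$$
Let $\mathcal G\nu(x)=\int G(x,y)\,d\nu(y)$ be the Dirichlet Green operator of $L_0$ in $\Omega$. A *solution* of $Lu=\mu$ with zero boundary data is a function $u\in W^{1,1}_0(\Omega)$ such that $b\cdot\nabla u$ and $cu$ are in $L^1(\Omega)$ and
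$$u=\mathcal G(\mu-b\cdot\nabla u-cu).$$
In the setting of [KLO] this is their weak solution, by uniqueness for the Laplacian in $W_0^{1,p}$, $p>1$, on $C^1$ domains [JK].

For $h$ measurable on $\Omega$ define
$$\kappa_r(h)=\sup_{y\in\mathbb R^n}\int_{B_r(y)}\frac{|h(x)|}{|x-y|^{n-1}}\,dx,\qquad \kappa=\kappa_\infty .$$
The Kato class is $\mathcal K=\{h:\kappa_r(h)\to0\text{ as }r\to0\}$. It contains $L^{n,1}$. It also contains functions lying in no $L^s$ with $s>1$, such as $|x_1|^{-1}|\log|x_1||^{-3}1_{\{|x_1|<1/2\}}$.

### 1.3 New results

**Theorem 1.** *There is $\varepsilon_0=\varepsilon_0(n,A,\mathbb B)>0$ with the following property. Assume that $\kappa_r(b)\le\varepsilon_0$ for some $r>0$, and that*
$$c\ge0,\qquad \sup_{y\in\Omega}\int_\Omega G(x,y)c(x)\,dx<\infty. \tag{1}$$
*Then for every $\mu\in\mathcal M(\Omega)$ the problem $Lu=\mu$ has a unique solution, and*
$$\|u\|_{B^2_{1,\infty}(\mathbb R^n)}+\|L_0u\|_{\mathcal M(\mathbb R^n)}\le C\|\mu\|. \tag{2}$$
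*The constant $C=C(n,A,\mathbb B,r)$ is independent of $\Omega$ and $c$. If $b\in L^{n,1}$, one can instead take $C=C(n,A,\mathbb B,\|b\|_{L^{n,1}})$.*

Every $b\in\mathcal K$ is allowed, whatever its norm. Condition (1) holds for $0\le c\in L^{n/2,1}$ if $n\ge3$, and for $0\le c\in L\log L$ if $n=2$. Estimate (2) says in particular that
$$\int_{\mathbb R^n}|\nabla u(x+h)-2\nabla u(x)+\nabla u(x-h)|\,dx\le C|h|\,\|\mu\| .$$
It is the missing case $\alpha=1$ of the Besov estimate in [KLO]. It implies all the cases $\alpha<1$, because
$$B^{k+1}_{1,\infty}\hookrightarrow L^{p_\alpha,\infty}_{k+\alpha}\cap B^{k+\alpha}_{p_\alpha,\infty}\qquad(k=0,1,\quad 0\le\alpha<1). \tag{3}$$

**Theorem 2 (the drift condition).** *Let $A=I$.*

*(a) If $n=2$, Theorem 1 holds for every $b$ with $\kappa(b)<\infty$, with $C=C(\mathbb B,\kappa(b))$.*

*(b) Let $c=0$, and let $\beta\ge0$ be measurable and vanish outside a compact set $Z\subset\Omega$. If solutions satisfy $\|u\|_1\le C\|\mu\|$ uniformly over all bounded drifts with $|b|\le\beta$, then $\kappa(\beta)<\infty$.*

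*(c) Let $n\ge3$, $\Omega=B_3(0)$ and $c=0$. There is $K_n<\infty$ such that no estimate $\|u\|_1\le C\|\mu\|$ holds uniformly over bounded drifts with $\kappa(b)\le K_n$.*

For $\beta$ as in (b) and $n=2$, estimate (2) therefore holds uniformly over $|b|\le\beta$ if and only if $\kappa(\beta)<\infty$. In every dimension, it holds uniformly over $|b|\le\varepsilon\beta$ for some $\varepsilon>0$ if and only if $\kappa(\beta)<\infty$.

For the adjoint problem, call $\Omega$ *regular* if $\mathcal G1(x)\to0$ as $x\to\partial\Omega$. All Lipschitz domains are regular. For $F\in C_c^\infty(\Omega;\mathbb R^n)$, let $v_F\in H^1_0(\Omega)$ solve $L_0^*v_F=\operatorname{div}F$.

**Theorem 3.** *For a regular bounded open set $\Omega$, the following are equivalent.*

1. *$G(x,y)\le C\,d(x)|x-y|^{1-n}$ for all $x\ne y$.*
2. *$\|\nabla\mathcal Gf\|_\infty^2\le C\|\mathcal Gf\|_\infty\|f\|_\infty$ for all $f\in L^\infty(\Omega)$.*
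3. *$\|v_F\|_{B^1_{1,\infty}}\le C\|F\|_1$ for all $F$.*
4. *$\|v_F\|_{L^{n',\infty}}\le C\|F\|_1$ for all $F$.*

*They hold under a uniform exterior $C^{1,\mathrm{Dini}}$ condition. For $A=I$ they fail on some $C^1$ domains.*

The exterior condition means that each $z\in\partial\Omega$ lies on the boundary of a $C^{1,\mathrm{Dini}}$ domain $D_z\supset\Omega$, with diameter and $C^{1,\mathrm{Dini}}$ character controlled uniformly in $z$. Examples are convex domains, $C^{1,\mathrm{Dini}}$ domains, and open sets with a uniform exterior ball condition.

Under the conditions of Theorem 3, let $Y$ be the completion of $\mathcal G(L^\infty(\Omega))$ in the norm $\|\nabla\psi\|_\infty$. Its elements belong to $C^1(\Omega)$ and satisfy $|\psi|\le\|\psi\|_Y\,d$.

**Theorem 4.** *Assume the conditions of Theorem 3. Let $c\ge0$ and $|b|+cd\in\mathcal K$. For every $\ell\in Y^*$ there is a unique $v\in L^1(\Omega)$ such that $(|b|+cd)v\in L^1(\Omega)$ and*
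$$\int_\Omega v\,L\psi=\ell(\psi)\qquad\text{for all }\psi\in\mathcal G(L^\infty(\Omega)). \tag{4}$$
*It satisfies $\|v\|_{B^1_{1,\infty}(\mathbb R^n)}\le C\|\ell\|_{Y^*}$, with $C=C(n,A,\Omega,b,c)$.*

The choice $\ell(\psi)=-\int\nabla\psi\cdot dF$ gives the very weak solution of $L_0^*v-\operatorname{div}(bv)+cv=\operatorname{div}F$ for any finite vector measure $F$.

**Sources of the ideas.** The fact that the zero extension of a Green potential has a finite measure as its Laplacian is classical balayage; see [BP, An] for Kato's inequality up to the boundary. For $L=-\Delta$, Theorem 1 follows quickly from that fact. To handle the drift we combine it with the level-set splitting of Bottaro and Marina [BM]. Theorem 2(a) uses the Bers–Vekua similarity principle [V]. Condition 1 of Theorem 3 is the Green function inequality studied in [W, GW].

## 2. Standard tools

We use the following classical facts [St, GW, GT].

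**Green operators.** Let $\mathcal G^*$ be the Green operator of $L_0^*$. For bounded $f$, the functions $\mathcal Gf$ and $\mathcal G^*f$ are the $H^1_0$ solutions. They are bounded and locally $C^{1,\gamma}$. For $\nu\in\mathcal M(\Omega)$, the function $\mathcal G\nu$ is characterized by
$$\int f\,\mathcal G\nu=\int\mathcal G^*f\,d\nu\qquad(f\in L^\infty),$$
and symmetrically for $\mathcal G^*\nu$. The operator $\mathcal G$ is positive and maps $\mathcal M(\Omega)$ boundedly into $W_0^{1,p}(\Omega)$ for $1<p<n'$. If a bounded sequence $\nu_k$ converges to $\nu$ against bounded continuous functions, then $\mathcal G\nu_k\to\mathcal G\nu$ weakly in $W^{1,p}_0$ and strongly in $L^1$. The Green function increases with the domain.

**Gradient bounds.** Let $\Gamma$ be the Green operator of $L_0$ in $\mathbb B$. There is $K=K(n,A,\mathbb B)$ such that
$$|\nabla\Gamma\nu(x)|\le K\int|x-y|^{1-n}\,d|\nu|(y). \tag{5}$$
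For $n\ge3$ see [GW]. For every $n\ge2$ it follows from the $L^{n',\infty}$ bound for the gradient of the Green function [DM] and Schauder estimates away from the pole. We also use the interior Schauder estimate, uniform for radii in a bounded range:
$$|\nabla h(x)|\le C\Big(\rho^{-1}\operatorname*{osc}_{B_\rho(x)}h+\rho\|L_0h\|_{L^\infty(B_\rho(x))}\Big). \tag{6}$$

**The Kato class.** We have
$$\kappa(h)\le\kappa_r(h)+r^{1-n}\|h\|_1. \tag{7}$$
Hence, for $h\in\mathcal K$, $\kappa(h1_{D})\to0$ as $|D|\to0$. In particular, bounded functions are $\kappa$-dense in $\mathcal K$.

**Besov spaces.** Let $\chi$ be smooth and even, equal to $1$ on $B_1$ and to $0$ off $B_2$. Put $S_j=\chi(2^{-j}D)$, $P_0=S_0$ and $P_j=S_j-S_{j-1}$. Then $\|u\|_{B^s_{p,\infty}}=\sup_{j\ge0}2^{js}\|P_ju\|_p$.

The Besov part of (3) is Bernstein's inequality. For the other part, let $\|u\|_{B^{k+1}_{1,\infty}}=1$, $g=(I-\Delta)^{(k+\alpha)/2}u$ and $s=1-\alpha\in(0,n)$. Then $\|P_jg\|_1\le C2^{-js}$ and $\|P_jg\|_\infty\le C2^{j(n-s)}$. For every measurable set $D$,
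$$\int_D|g|\le C\sum_j\min\big(2^{-js},|D|2^{j(n-s)}\big)\le C|D|^{s/n},$$
which is the $L^{p_\alpha,\infty}$ bound.

Throughout, $E$ is the fundamental solution of $-\Delta$.

## 3. The measure estimate

**Lemma 5.** *Let $u=\mathcal G(\mu+g)$ with $\mu\in\mathcal M(\Omega)$ and $g\in L^1(\Omega)$. For $t\ge0$ put $w=(u-t)^+$ and $\sigma=\mu^++g1_{\{u>t\}}$. Then $T=L_0w$, computed in $\mathbb R^n$, is a finite measure, and*
$$T\le\sigma,\qquad \sigma(\mathbb R^n)\ge0,\qquad \|T\|\le2\|\sigma^+\|,\qquad w=\Gamma T .$$

*Proof.* Choose nonnegative $\mu_k^\pm\in C_c^\infty(\Omega)$ converging to $\mu^\pm$ against bounded continuous functions, and bounded $g_k\to g$ in $L^1$. Put $u_k=\mathcal G(\mu_k^+-\mu_k^-+g_k)$. Passing to a subsequence, $u_k\to u$ almost everywhere.

Let $\Phi$ be smooth and convex, with $\Phi=0$ on $(-\infty,t]$, $0\le\Phi'\le1$ and $\Phi''$ bounded. For $0\le\varphi\in C_c^\infty(\mathbb R^n)$, the function $\Phi'(u_k)\varphi$ lies in $H^1_0(\Omega)$ because $\Phi'(0)=0$. Test the equation with it and drop the nonnegative term containing $\Phi''$:
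$$\int A\nabla\Phi(u_k)\cdot\nabla\varphi\le\int\varphi\,\mu_k^++\int\varphi\, g_k\Phi'(u_k).$$
Let $k\to\infty$, using that $\Phi(u_k)\rightharpoonup\Phi(u)$ in $W^{1,p}$. Then let $\Phi'\uparrow1_{(t,\infty)}$. This gives $T\le\sigma$ in $\mathcal D'(\mathbb R^n)$.

The distribution $\sigma-T$ is nonnegative and compactly supported, so $T$ is a finite measure. Since $w$ has compact support, $T(\mathbb R^n)=0$. Hence $\sigma(\mathbb R^n)\ge0$ and $\|T\|=2\|T^+\|\le2\|\sigma^+\|$.

Finally, let $f\in L^\infty(\mathbb B)$ and $\psi=\Gamma^*f\in C^1(\mathbb B)$. Mollifying $w$ for the first equality and $\psi$ for the second gives $\int wf=\int A\nabla w\cdot\nabla\psi=\int\psi\,dT$. Thus $w=\Gamma T$. ∎

Apply the lemma to $\pm\mathcal G\nu$ with $t=0$ and $g=0$, and use (5) and Fubini's theorem. This gives
$$\|L_0\mathcal G\nu\|_{\mathcal M(\mathbb R^n)}\le2\|\nu\|,\qquad \mathcal G\nu=\Gamma(L_0\mathcal G\nu),\qquad \int|h||\nabla\mathcal G\nu|\le2K\kappa(h)\|\nu\|. \tag{8}$$

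**Proposition 6.** *Let $c\ge0$ be measurable and $\kappa_r(b)\le\varepsilon_0:=1/(8K)$. Suppose that $N$ balls of radius $r$ cover $\Omega$. Then every solution of $Lu=\mu$ satisfies*
$$\int|b||\nabla u|+\int c|u|\le2^{N+1}\|\mu\|. \tag{9}$$
*If $b\in L^{n,1}$, then (9) also holds with some $N\le1+C(n,K)\|b\|_{L^{n,1}}^n$.*

*Proof.* Put
$$M(t)=\|\mu^+\|+\int_{\{u>t\}}|b||\nabla u|,$$
which is finite by (8). Apply Lemma 5 with $g=-b\cdot\nabla u-cu$. Since $cu\ge0$ on $\{u>t\}$, we obtain
$$\|L_0(u-t)^+\|\le2M(t),\qquad \int cu^+\le M(0). \tag{10}$$

The covering gives $\|b\|_1\le N\varepsilon_0r^{n-1}$. Also, $\nabla u=0$ almost everywhere on each level set of $u$. We can therefore choose $0=t_0\le\dots\le t_{N-1}<t_N=\infty$ so that the sets
$$D_i=\{t_{i-1}<u\le t_i,\ \nabla u\ne0\}$$
satisfy $\int_{D_i}|b|\le\varepsilon_0r^{n-1}$. By (7), $\kappa(b1_{D_i})\le2\varepsilon_0$. By Lemma 5, (5) and (10),
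$$M(t_{i-1})-M(t_i)=\int_{D_i}|b||\nabla(u-t_{i-1})^+|\le 4K\varepsilon_0M(t_{i-1})=\tfrac12M(t_{i-1}).$$
Hence $M(0)\le2^N\|\mu^+\|$. The same argument for $-u$ gives (9).

For $b\in L^{n,1}$, use the norm $\|h\|_{n,1}=\int_0^\infty|\{|h|>s\}|^{1/n}ds$, for which $\kappa(h)\le C_n\|h\|_{n,1}$. Choose the levels successively so that $\|b1_{D_i}\|_{n,1}=2\varepsilon_0/C_n$, with inequality allowed for the last piece. Minkowski's inequality gives $\sum_i\|b1_{D_i}\|_{n,1}^n\le\|b\|_{n,1}^n$. This bounds the number of pieces, and the rest of the proof is unchanged. ∎

## 4. Proof of Theorem 1

**Lemma 7.** *For $\zeta\in C_c^\infty(\mathbb B)$ and $T\in\mathcal M(\mathbb B)$, we have $\|\zeta\,\Gamma T\|_{B^2_{1,\infty}}\le C(n,A,\mathbb B,\zeta)\|T\|$.*

*Proof.* We first note a product estimate. For $j\ge4$,
$$\|P_j(aF)\|_1\le C\|a\|_\infty\sum_{k\ge j-3}\|P_kF\|_1+C2^{-j}\|a\|_{B^1_{q,\infty}}\|F\|_{q'}. \tag{11}$$
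To see this, write
$$aF=a(F-S_{j-4}F)+(a-S_{j-4}a)S_{j-4}F+S_{j-4}a\,S_{j-4}F.$$
The operator $P_j$ annihilates the last term, and Hölder's inequality bounds the other two.

By approximation and lower semicontinuity of the norm, we may assume that $T\in C_c^\infty(\mathbb B)$ and $\|T\|=1$. Then $W=\Gamma T$ is locally $C^{1,\gamma}$, and $\|W\|_{W^{1,q'}}\le C$ because $q'<n'$. By a partition of unity it suffices to estimate $z=\eta W$, where $\eta\in C_c^\infty(B_\rho(x_0))$ and $B_{2\rho}(x_0)\subset\mathbb B$. The radius $\rho$ is chosen below.

Let $A_0=A(x_0)$. Let $a$ be $A-A_0$ multiplied by a cutoff that equals $1$ on $B_\rho(x_0)$ and is supported in $B_{2\rho}(x_0)$. Then $\|a\|_\infty\le C\rho^\gamma$ and $a\in B^1_{q,\infty}$. With $F=\eta\nabla W=\nabla z-W\nabla\eta$, we have
$$-\operatorname{div}(A_0\nabla z)=h+\operatorname{div}(aF),\qquad h=\eta T-A\nabla W\cdot\nabla\eta-\operatorname{div}(WA_0\nabla\eta).$$
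Put $e_j=2^j\|P_j\nabla z\|_1$. Then $\|h\|_1+\|F\|_{q'}\le C_\eta$ and $\|P_kF\|_1\le2^{-k}(e_k+C_\eta)$.

Inverting the constant-coefficient operator on a dyadic frequency annulus gives $e_j\le C\|h\|_1+C2^j\|P_j(aF)\|_1$ for $j\ge1$. By (11),
$$e_j\le C_\eta+C_0\rho^\gamma\sum_{k\ge j-3}2^{j-k}e_k\qquad(j\ge4),$$
where $C_0$ is independent of $\rho$ and $\eta$. Also $e_j\le C_\eta$ for $j\le3$.

Since $\nabla z$ is $C^\gamma$ with compact support, $e_j=O(2^{j(1-\gamma)})$ with a constant depending on $T$. For $m\in\mathbb N$ set $\omega_j=2^{-(1-\gamma)(j-m)^+}$. Then $\Theta_m=\sup_j\omega_je_j$ is finite, and
$$\sum_{k\ge j-3}2^{j-k}\omega_j/\omega_k\le14+\sum_{i\ge0}2^{-\gamma i}=:C_\gamma.$$
Therefore $\Theta_m\le C_\eta+C_0C_\gamma\rho^\gamma\Theta_m$. Fix $\rho$ so that $C_0C_\gamma\rho^\gamma\le1/2$, and let $m\to\infty$. We obtain $\sup_je_j\le2C_\eta$. Together with $\|z\|_1\le C_\eta$, this proves the lemma. ∎

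*Proof of Theorem 1.* By (8) and (1), the operator $\mathcal R\nu=b\cdot\nabla\mathcal G\nu+c\,\mathcal G\nu$ is bounded on $\mathcal M(\Omega)$. For $\tau\in[0,1]$, the function $\mathcal G\nu$ solves the problem with coefficients $\tau b,\tau c$ and datum $(I+\tau\mathcal R)\nu$. By (9),
$$\|\nu\|\le(1+2^{N+1})\|(I+\tau\mathcal R)\nu\|.$$
By the method of continuity, $I+\mathcal R$ is invertible. The unique solution is therefore $u=\mathcal G(I+\mathcal R)^{-1}\mu$. Estimate (2) follows from (8) and Lemma 7, with $\zeta=1$ on $\frac12\mathbb B$. ∎

## 5. Proof of Theorem 2

### (a) The plane

Put $k=\kappa(b)/(2\pi)$ and assume first that $b$ is bounded. For a real measure $\nu$ on $\overline\Omega$ set
$$U=E*\nu,\qquad T=\mathcal T\nu:=\nu+b\cdot\nabla U.$$
Identify $\mathbb R^2$ with $\mathbb C$, and let $\mathcal C$ denote convolution with $1/(\pi z)$. The function $w=\mathcal C\nu$ satisfies $|w|=2|\nabla U|$. Hence $\bar\partial w=\nu=T+aw$ for some function $a$ with $|a|\le|b|/2$.

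The function $s=\mathcal Ca$ lies in $W^{1,p}_{\rm loc}$ for all $p<\infty$, vanishes at infinity, and satisfies $|s|\le k$. The product rule gives $\bar\partial(e^{-s}w)=e^{-s}T$. By Liouville's theorem, $w=e^s\,\mathcal C(e^{-s}T)$. Taking absolute values, and separately comparing the coefficients of $1/z$ at infinity, we get
$$\int|b||\nabla U|\le ke^{2k}\|T\|,\qquad \nu(\overline\Omega)=\int e^{-s}\,dT. \tag{12}$$

The first inequality, applied to $\tau b$, and the method of continuity show that $\mathcal T$ is invertible on $\mathcal M(\overline\Omega)$. It is the adjoint of $I+Q$ on $C(\overline\Omega)$, where
$$Q\varphi(y)=\int\varphi(x)\,b(x)\cdot\nabla E(x-y)\,dx.$$
Thus $m=(I+Q)^{-1}1$ is real and continuous, and $\int m\,d(\mathcal T\nu)=\nu(\overline\Omega)$. Taking $\mathcal T\nu=\delta_y$ in (12) shows that $e^{-k}\le|m(y)|\le e^k$. The same bounds hold for $(I+\tau Q)^{-1}1$, which is continuous in $\tau\in[0,1]$ and equals $1$ at $\tau=0$. So $e^{-k}\le m\le e^k$, and
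$$\nu(\overline\Omega)=0\quad\Longrightarrow\quad\|T^-\|\le e^{2k}\|T^+\|. \tag{13}$$

If $b$ is unbounded, truncate it. Since $|b||\nabla U|\in L^1$, both (13) and the first inequality of (12) pass to the limit.

Now let $u$ solve $Lu=\mu$ and take $\nu=-\Delta u^+$. Then $U=u^+$ and $\nu(\overline\Omega)=0$. Lemma 5 gives $T\le\mu^+-cu^+$. By (13), $\|T\|\le(1+e^{2k})\|\mu^+\|$. Consequently
$$\int|b||\nabla u^+|+\int cu^+\le ke^{2k}\|T\|+\|\mu^+\|+\|T\|\le C(k)\|\mu^+\|.$$
The same holds for $-u$. This estimate replaces (9) in the proof of Theorem 1. ∎

### (b) Necessity

Let $C_1$ be the constant in the assumed estimate. Put $c_0=\min_Z\mathcal G1>0$ and $\delta=c_0/(4C_1)$. Fix $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $Z$. For $y\in Z$ let $U=\zeta E(\cdot-y)$. Then $U=\mathcal G(-\Delta U)$, and $\|U\|_1+\|\Delta U\|\le C_2$ uniformly in $y$.

For $j\in\mathbb N$ and $s\in[0,1]$ define
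$$g=\delta\min(\beta,j)|\nabla U|,\qquad u_s=sU+\mathcal Gg,\qquad N_s=\{x\in Z:|\nabla u_s|<\delta|\nabla U|\}.$$
For fixed $x$, the set of $s$ with $x\in N_s$ has length at most $2\delta$. By Fubini's theorem there is an $s$ with $\int_{N_s}g\le2\delta\|g\|_1$.

Set $b=-g\nabla u_s/|\nabla u_s|^2$ on $Z\setminus N_s$ and $b=0$ elsewhere. Then $|b|\le\min(\beta,j)$ and
$$-\Delta u_s+b\cdot\nabla u_s=-s\Delta U+g1_{N_s}.$$
The assumed estimate gives
$$c_0\|g\|_1\le\|\mathcal Gg\|_1\le C_2+C_1\big(C_2+2\delta\|g\|_1\big).$$
By the choice of $\delta$, $\|g\|_1$ is bounded independently of $y$ and $j$. Letting $j\to\infty$ bounds $\int\beta(x)|x-y|^{1-n}dx$ uniformly for $y\in Z$. For any other $y$, a nearest point $y^*\in Z$ satisfies $|x-y^*|\le2|x-y|$ for $x\in Z$. Hence $\kappa(\beta)<\infty$. ∎

### (c) Large drifts when $n\ge3$

We repeatedly replace a drift by many tiny bumps that have the same large-scale effect but smaller total mass.

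**Step 1: the bump.** We construct a bounded nonzero $\phi\ge0$, supported in $\overline{B_1}$, such that $V=\nabla E*\phi$ satisfies $|V|\le1/2$ and
$$\int\frac{\phi}{|e_1+V|}=\theta\int\phi\qquad\text{with }\theta<1. \tag{14}$$
Let $D$ be the ellipsoid with semiaxes $1,\epsilon,\dots,\epsilon$, and let $\phi=t1_D$. By the classical formula for the potential of an ellipsoid, in $D$ we have $V=(V_1,V')=-t(a_1x_1,a_2x')$, where $a_1+(n-1)a_2=1$ and
$$a_1=\frac{\epsilon^{n-1}}2\int_0^\infty(1+s)^{-3/2}(\epsilon^2+s)^{-(n-1)/2}ds=O\big(\epsilon^2\log\tfrac1\epsilon\big).$$
The last bound uses $n\ge3$. For small $\epsilon$ it follows that $\int_D(a_1^2x_1^2-\frac12a_2^2|x'|^2)<0$. Moreover,
$$|e_1+V|^{-1}=1-V_1+V_1^2-\tfrac12|V'|^2+O(t^3),\qquad\int_DV_1=0.$$
So (14) holds for small $t>0$. We fix this $\phi$; it depends only on $n$.

**Step 2: admissible densities.** Fix $0<\delta<1/2$ and let $\mu=1_{B_\delta}$. Call a bounded $f\ge0$ *admissible* if it has compact support in $B_2$, $\int f=|B_1\setminus B_\delta|$, and $u=\mathcal G(\mu+f)$ has no critical point on $\operatorname{supp}f$. By radial symmetry, $1_{B_1\setminus B_\delta}$ is admissible.

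For admissible $f$, the drift $b_f=-f\nabla u/|\nabla u|^2$ is bounded, and
$$-\Delta u+b_f\cdot\nabla u=\mu,\qquad \|u\|_1\ge\int f\,\mathcal G1\ge c_n>0. \tag{15}$$
We claim that there is another admissible density $\tilde f$ with
$$\kappa(b_{\tilde f})\le\theta\,\kappa(b_f)+C_n. \tag{16}$$
Finitely many applications of (16) give an admissible density with $\kappa(b_f)\le K_n:=1+C_n/(1-\theta)$. Since $\|\mu\|\to0$ as $\delta\to0$, (15) then proves (c).

**Step 3: proof of (16).** Take a grid of side $l$, and let $Q_i$ be its cubes with $m_i=\int_{Q_i}f>0$. Let $x_i$ be their centers and $\xi_i=\nabla u(x_i)$. The symbols $O$ and $o$ below refer to $l\to0$ with $f$ fixed, uniformly in $i$.

For small $l$, the numbers $|\xi_i|$ are bounded below. Define $\rho_i$ by $m_i=|\xi_i|\rho_i^{n-1}\int\phi$. Then $\rho_i=O(l^{n/(n-1)})=o(l)$. Choose rotations $R_i$ with $R_ie_1=\xi_i/|\xi_i|$, and set
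$$f_i(x_i+\rho_iR_iy)=|\xi_i|\rho_i^{-1}\phi(y),\qquad\tilde f=\sum_if_i,\qquad\tilde u=\mathcal G(\mu+\tilde f).$$
Note that $\int f_i=m_i$. Uniformly for $|y|\le1$,
$$\nabla\tilde u(x_i+\rho_iR_iy)=|\xi_i|R_i\big(e_1+V(y)\big)+o(1). \tag{17}$$
Indeed, $\nabla u=\xi_i+o(1)$ at these points, and $\nabla E*f_i$ equals $|\xi_i|R_iV(y)$ there. The remaining contributions to $\nabla\tilde u-\nabla u$ are as follows.

* For the boundedly many cubes with $|x_j-x_i|\le2\sqrt n\,l$, the densities $f1_{Q_j}$ contribute $O(l)$. So do the $f_j$ with $j\ne i$.
* For the other cubes, $f_j-f1_{Q_j}$ has mean zero and contributes $O(l^{n+1}|x_i-x_j|^{-n})$. The sum is $O(l\log(1/l))$.
* The regular part of the Green function is smooth on $\overline{B_2}\times\overline{B_2}$ and contributes $O(l)$.

This proves (17). Hence, for small $l$, $\tilde f$ is admissible and $|b_{\tilde f}|\le4\|\phi\|_\infty\rho_i^{-1}1_{B_{\rho_i}(x_i)}$ on $Q_i$. By (14) and (17),
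$$\int_{Q_i}|b_{\tilde f}|=(\theta+o(1))\frac{m_i}{|\xi_i|}=(\theta+o(1))\int_{Q_i}|b_f|. \tag{18}$$

Now fix $y\in\mathbb R^n$ and consider $\int|b_{\tilde f}(x)||x-y|^{1-n}dx$. By the pointwise bound, the cubes with $|x_i-y|\le2\sqrt n\,l$ contribute at most a dimensional constant. On each other cube the kernel oscillates by $O(l|x_i-y|^{-n})$. By (18) and the boundedness of $b_f$, those cubes contribute at most $(\theta+o(1))\kappa(b_f)+O(l\log(1/l))$, uniformly in $y$. Taking $l$ small proves (16). ∎

## 6. The adjoint problem

### Proof of Theorem 3

We use the auxiliary condition
$$\mathcal G1_B\le C\rho\,d\quad\text{in }\Omega,\text{ for every ball }B\subset\mathbb R^n\text{ of radius }\rho. \tag{$*$}$$

**1 ⇔ $(*)$.** Integrating condition 1 over $B$ gives $(*)$. Conversely, let $\rho=|x-y|$ and $B=B_{\rho/2}(y)$. Let $g\ge0$ be smooth, with integral one, and supported near $x$. By Lemma 5 for $L_0^*$, the zero extension of $\mathcal G^*g$ is a nonnegative $H^1$ subsolution in $B$. Local boundedness of subsolutions gives
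$$\int G(x',y)g(x')\,dx'=\mathcal G^*g(y)\le C\rho^{-n}\int_B\mathcal G^*g=C\rho^{-n}\int g\,\mathcal G1_B\le C\rho^{1-n}\int gd .$$
Letting $g\to\delta_x$ gives condition 1.

**$(*)$ ⇒ 2.** Let $f\neq0$, $\psi=\mathcal Gf$, $M=\|f\|_\infty$, and define $\rho$ by $\|\psi\|_\infty=\rho^2M$. Note that $\rho^2\le\|\mathcal G1\|_\infty\le C$. Fix $x\in\Omega$ and let $B=B_\rho(x)$.

Let $\tau\in H_0^1(B)$ solve $L_0\tau=\rho^{-2}$. By scaling and Schauder estimates, $0\le\tau\le C$ and $|\nabla\tau|\le C/\rho$. Also $\tau(x)\ge1/C$. To see this, scale to $\rho=1$. Testing with a fixed bump gives $\|\nabla\tau\|_2\ge1/C$, and testing with $\tau$ then gives $\int\tau\ge1/C$. As $\tau$ is bounded, half of this mass lies in a fixed smaller concentric ball, and the weak Harnack inequality applies.

The function $\phi=(1-\tau/\tau(x))^2$ is nonnegative, vanishes at $x$, equals $1$ on $\partial B$, and satisfies $|L_0\phi|\le C\rho^{-2}$. The maximum principle in $\Omega\cap B$ gives
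$$|\psi|\le\rho^2M\phi+CM\,\mathcal G1_B .$$
Evaluating at $x$ and using $(*)$ gives $|\psi(x)|\le C\rho M\,d(x)$. Since $x$ is arbitrary, (6) on the ball of radius $\min(\rho,d(x)/2)$ now gives $|\nabla\psi(x)|\le C\rho M$. This is condition 2.

**2 ⇒ 3.** We prove a more general statement. For $v\in L^1(\Omega)$,
$$\Big|\int vf\Big|\le \Lambda\|\nabla\mathcal Gf\|_\infty\ \text{ for all }f\in L^\infty(\Omega)\quad\Longrightarrow\quad\|v\|_{B^1_{1,\infty}}\le C\Lambda. \tag{19}$$
Let $\|\varphi\|_{L^\infty(\mathbb R^n)}\le1$ and $f=(P_j\varphi)|_\Omega$, so that $\|f\|_\infty\le C$. Theorem 1 for $L_0^*$ gives
$$|\mathcal Gf(x)|=\Big|\int\varphi\,P_j(\mathcal G^*\delta_x)\Big|\le C2^{-2j}\qquad(x\in\Omega).$$
By condition 2, $\|\nabla\mathcal Gf\|_\infty\le C2^{-j}$. Hence $|\int\varphi P_jv|=|\int vf|\le C\Lambda2^{-j}$, which proves (19). Condition 3 follows because
$$\int v_Ff=-\int F\cdot\nabla\mathcal Gf. \tag{20}$$

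**3 ⇒ 4.** This is (3) with $k=\alpha=0$.

**4 ⇒ $(*)$.** By (20), $|\int F\cdot\nabla\mathcal G1_B|\le C|B|^{1/n}\|v_F\|_{L^{n',\infty}}\le C\rho\|F\|_1$. So $|\nabla\mathcal G1_B|\le C\rho$. Integrate along a segment to a nearest boundary point, where $\mathcal G1_B$ vanishes by regularity.

**The exterior condition.** On a $C^{1,\mathrm{Dini}}$ domain, the rescaled local boundary gradient estimate [Li, DEK] and (6) give
$$\|\nabla\psi\|_\infty\le C\big(\rho^{-1}\|\psi\|_\infty+\rho\|L_0\psi\|_\infty\big)\qquad(\psi\in H_0^1,\ 0<\rho\le\rho_0).$$
Taking $\rho$ to be a small fixed multiple of $(\|\psi\|_\infty/\|L_0\psi\|_\infty)^{1/2}$ gives condition 2. Hence condition 1 holds for every $D_z$, with a uniform constant. If $z\in\partial\Omega$ is nearest to $x$, then
$$G(x,y)\le G_{D_z}(x,y)\le C|x-z||x-y|^{1-n}.$$
This is condition 1 for $\Omega$, and it implies that $\Omega$ is regular.

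**Failure on a $C^1$ domain.** We use a classical example. Let $\zeta=x_1+ix_2=\varrho e^{i\vartheta}$ with $|\vartheta|<\pi$, and
$$h=\operatorname{Re}(-\zeta\log\zeta)=\varrho\big(\log(1/\varrho)\cos\vartheta+\vartheta\sin\vartheta\big).$$
Near the origin, $\{h>0\}$ has $C^1$ boundary. Let $\Omega$ be a bounded $C^1$ domain that agrees with it there. Multiply $h$ by a cutoff in $(x_1,x_2)$ and a cutoff in the remaining variables, both equal to $1$ near $0$. The result lies in $H_0^1(\Omega)$ and has bounded Laplacian but unbounded gradient. So condition 2 fails. ∎

### Proof of Theorem 4

**Step 1: $\mathcal G$ maps $\mathcal K$ into $Y$.** Let $f$ be bounded. Condition 1 gives $|\mathcal Gf|\le C\kappa(f)d$, and (5) gives $|\nabla\Gamma f|\le K\kappa(f)$. Apply (6) to the $L_0$-harmonic function $\mathcal Gf-\Gamma f$ on $B_{d(x)/2}(x)$. This yields
$$\|\mathcal Gf\|_Y\le C\kappa(f). \tag{21}$$
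By density, (21) extends to $f\in\mathcal K$.

**Step 2: the case $b=c=0$.** Let $m\in Y^*$. By (21), the functional $f\mapsto m(\mathcal Gf)$ is bounded on $L^{n+1}(\Omega)\subset\mathcal K$. It is therefore represented by a function $Vm\in L^1(\Omega)$. Testing with $f=\min(|h|,j)\operatorname{sgn}(Vm)$ and letting $j\to\infty$ gives
$$\int|Vm||h|\le C\kappa(h)\|m\|_{Y^*}.$$
Hence $\int(Vm)f=m(\mathcal Gf)$ for all $f\in\mathcal K$. By (19), $\|Vm\|_{B^1_{1,\infty}}\le C\|m\|_{Y^*}$.

**Step 3: lower-order terms.** Put $\mathcal S\psi=\mathcal G(b\cdot\nabla\psi+c\psi)$. Since $|b\cdot\nabla\psi+c\psi|\le(|b|+cd)\|\psi\|_Y$, this operator is bounded on $Y$.

It is also compact. First, $\mathcal G:L^\infty\to Y$ is compact: the Arzelà–Ascoli theorem gives uniformly convergent subsequences, and condition 2 makes them Cauchy in $Y$. So $\mathcal S$ is compact when $b$ and $c$ are bounded. In general, restricting both coefficients to $\{|b|+c\le j\}$ approximates $\mathcal S$ in operator norm, by (21) and (7).

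If $(I+\mathcal S)\psi=0$, then $\psi$ solves $L\psi=0$, and Proposition 6 gives $\psi=0$. By the Fredholm alternative, $I+\mathcal S$ is invertible. By Step 2, $v=V(I+\mathcal S^*)^{-1}\ell$ satisfies (4) and the stated estimate.

For uniqueness, let $v$ be a solution with $\ell=0$. Define $m(\psi)=-\int v(b\cdot\nabla\psi+c\psi)$, so that $m\in Y^*$. Equation (4) says that $v=Vm$. Step 2 then gives $m=-\mathcal S^*m$. Thus $m=0$ and $v=0$. ∎

## 7. Boundary data and sharpness

**Nonzero boundary data.** Let $g\in W^{1,1}(\Omega)$ satisfy $L_0g\in\mathcal M(\Omega)$, and let $b\cdot\nabla g$ and $cg$ be in $L^1(\Omega)$. Theorem 1 with datum $\mu-Lg$ gives a solution $u$ with the boundary values of $g$, and
$$\|u-g\|_{B^2_{1,\infty}(\mathbb R^n)}\le C\|\mu-Lg\|_{\mathcal M(\Omega)}.$$
In the setting of [KLO], take $g$ to be the harmonic extension of their boundary datum $u_D$. By [JK] and real interpolation, $g\in L^{p_\alpha,\infty}_{1+\alpha}(\Omega)$ whenever $u_D$ is the trace of a function in that space. So (3) recovers their regularity theorem for measure data, and the harmonic extension is the only obstruction to the endpoint. Their solvability result for distributional data in $L^{n',\infty}_{-1}$ is not extended here.

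For the adjoint problem on a $C^{1,\mathrm{Dini}}$ domain with outer normal $\mathbf n$, we have $Y\subset C^1(\overline\Omega)$ by [DEK]. Apply Theorem 4 with
$$\ell(\psi)=-\int_\Omega\nabla\psi\cdot dF-\int_{\partial\Omega}A\nabla\psi\cdot\mathbf n\,dv_D.$$
This gives $\|v\|_{B^1_{1,\infty}}\le C(\|F\|+\|v_D\|)$ for every boundary measure $v_D$.

**The target spaces are sharp.** A Dirac mass satisfies $\|P_j\delta_y\|_1\approx1$. The data $\mu=\delta_y$ and $F=e_1\delta_y$ for the Laplacian therefore show that the index $\infty$ in $B^2_{1,\infty}$ and $B^1_{1,\infty}$ cannot be lowered.

**Hölder coefficients do not suffice.** Let $1/a(t)=3+\sum_{j\ge1}j2^{-j}\cos(2^jt)$ and $A=\operatorname{diag}(a(x_1),1,\dots,1)$. Then $A$ is Hölder continuous of every order below one. Put $U(t)=\int_0^t1/a$ and $u=\Phi(U(x_1))\eta(x')$. Here $\Phi$ and $\eta$ are smooth with small compact supports, with $\Phi(s)=s$ and $\eta=1$ near $0$. Then
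$$L_0u=-\Phi''(U)\eta/a-\Phi(U)\Delta\eta$$
is bounded. Near the origin, however, $\partial_1u=1/a(x_1)$. After localization its Fourier transform has size $j2^{-j}$ at $2^je_1$. A function in $B^1_{1,\infty}$ has Fourier transform $O(|\xi|^{-1})$, so $u\notin B^2_{1,\infty}$.
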